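# A Short Proof of the Limit Theorem for Conditioned Exit Measures of Super Brownian Motion

Claude

*Autonomous unpublished manuscript*

*Summary:*

Salisbury and Verzani conditioned the exit measure of super Brownian motion from a bounded Lipschitz domain in $\mathbb R^d$, $d\ge4$, to charge $n$ shrinking boundary balls. They identified the limit as a martingale change of measure, and represented it by a tree along which mass immigrates. We give short proofs of these results. The sharp hitting estimates of the original argument are replaced by one crude integrability bound, which comes from the interior Harnack inequality. The proof gives convergence in total variation, and allows targets of arbitrary shape shrinking at unrelated rates.

## 1. Introduction

Picture super Brownian motion as a cloud of critically branching Brownian particles, and freeze each particle when it leaves a domain $D$. The frozen mass is the exit measure $X^D$. When $d\geq 4$, no particle reaches a prescribed point. To force the process to visit $z_1,\dots,z_n\in\partial D$, one therefore conditions $X^D$ to charge each of the sets $\Delta^i_\epsilon=\partial D\cap B(z_i,\epsilon)$, and lets $\epsilon\to0$. The ancestral lines of the successful particles should form a tree with $n$ leaves, generalizing the immortal particle of Evans [11]. The main difficulty is to show that the branch points of this tree do not drift to $\partial D$.

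Salisbury and Verzani [18] established this picture. To state their results, let $D_k$ be smooth subdomains exhausting $D$. Let $X^k$ be the exit measure from $D_k$, let $\mathcal F_k$ record the paths up to their exit from $D_k$, and let $\mathbb N_y$ be the excursion measure. Take a solution $g\ge0$ of $\frac12\Delta g=2g^2$ in $D$, and positive solutions $v^1,\dots,v^n$ of $\frac12\Delta v=4gv$. Write $U^{4g}$ for the potential operator of $\frac12\Delta-4g$ in $D$. For nonempty $A\subseteq N=\{1,\dots,n\}$, define recursively

$$
f^A=2\sum_{\emptyset\ne B\subsetneq A}v^Bv^{A\setminus B},\qquad 
v^A=\begin{cases}v^i,&A=\{i\},\\ U^{4g}f^A,&|A|\ge2.\end{cases}\tag{1.1}
$$

With $\mathcal P(A)$ denoting the set of partitions of $A$, put

$$
M_k^A=e^{-\langle X^k,g\rangle}\sum_{\sigma\in\mathcal P(A)}\prod_{C\in\sigma}\langle X^k,v^C\rangle .\tag{1.2}
$$

The main result is the following, which is Theorem 5.6 of [18].

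**Theorem** (Theorem 5.5). *Let $D\subset\mathbb R^d$, $d\ge4$, be a bounded Lipschitz domain, let $x\in D$, and let $z_1,\dots,z_n\in\partial D$ be distinct. Take $g=0$, and take for $v^i$ the Martin kernel $K_x(\cdot,z_i)$. Then $v^N<\infty$, and for $y\in D_k$ and bounded $\mathcal F_k$-measurable $\Phi$,*

$$
\lim_{\epsilon\to0}\mathbb N_y\big(\Phi\mid X^D(\Delta_\epsilon^i)>0\text{ for all }i\big)=\frac{\mathbb N_y(\Phi M_k^N)}{v^N(y)}.
$$

The proof in [18] extends estimates of Abraham and Le Gall [1] to show that the $\mathbb N_x$-measure of charging $\Delta^i_\epsilon$ is comparable to $\epsilon^{-2}$ times the harmonic measure of $\Delta^i_\epsilon$. It uses second moments, the 3G theorem, the doubling of harmonic measure, its comparison with the Green function, and the boundary Harnack principle, with a separate computation for $d=4$. The limit is then extracted from an alternating expansion with the help of exponential moments. Athreya and Salisbury [3] follow the same route for more general branching mechanisms in $C^2$ domains. I know of no other proof.

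We keep the induction on $|A|$ from [18], but never determine the order of magnitude of a hitting probability. There are three steps.

1. Normalize the one-target hitting function to equal $1$ at $x$, and call it $h_\epsilon$. The interior Harnack inequality gives $\sup_\epsilon\int_Dh_\epsilon^\theta<\infty$ for some small $\theta>0$. With subharmonicity, this forces $h_\epsilon$ to converge to the Martin kernel.
2. Each many-target hitting function is the potential of a nonnegative function, for a killed Brownian motion that makes the relevant $h_\epsilon$ superharmonic. Because we retain the killing, the same integral bound shows that a thin boundary layer contributes little to this potential. This keeps the branch points inside $D$.
3. A Poisson computation bounds the conditional density from below. The limit of the lower bound has integral one, so no upper bound is needed.

Apart from elementary geometry, the only fact about Lipschitz domains that we quote is the uniqueness of the Martin kernel, which [18] also uses.

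The individual devices have earlier sources. Boundary bounds are derived from Harnack chains and subharmonicity by Aikawa, Hirata and Lundh [2], following Domar. The level set argument in step 2 adapts the lifetime estimates for conditioned Brownian motion of Cranston and McConnell [6], Chung [4] and Cranston [5]. The equation in Lemma 5.4 is a regrouping of Theorem 5.2 of [18]. Excursions are classified by the exact set of targets they charge in [19] and [3].

Section 2 lists the standard facts we need. Sections 3 and 4 prove the martingale property and the backbone representation (Theorems 3.1 and 4.2 of [18]) for general $g$. Both follow from one recursion, found by Dynkin's method of differentiating the log-Laplace equation; see [10, Chapter 5] and [17, Section 2.3]. Section 5 proves the limit theorem, and does not depend on Section 4.

## 2. Preliminaries

**2.1. Notation.** The index sets $A,B,C\subseteq N$ are always nonempty, and empty sums are zero. The domains $D_k$ are bounded and smooth, with $\overline D_k\subset D_{k+1}$ and $\bigcup_k D_k=D$. Under $\mathbb N_y$ we consider only those $k$ for which $y\in D_k$. We write $\rho(y)=\operatorname{dist}(y,\partial D)$, and $|G|$ for the volume of $G\subseteq D$. The constant $c$ may change from line to line, but never depends on $\epsilon$.

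**2.2. Facts about killed and conditioned Brownian motion.** Let $\xi$ be Brownian motion, let $\tau_O$ be its exit time from $O$, and put $\tau_k=\tau_{D_k}$. For locally bounded $q\ge0$, set $L_q=\frac12\Delta-q$ and $e_q(t)=\exp(-\int_0^tq(\xi_s)\,ds)$, and define

$$
U^qf(y)=E_y\int_0^{\tau_D}e_q(t)f(\xi_t)\,dt,\qquad \Pi_k^q\phi(y)=E_y\big[e_q(\tau_k)\phi(\xi_{\tau_k})\big].
$$

Define $U_k^q$ like $U^q$, with $\tau_k$ in place of $\tau_D$. A superscript $q=0$ is omitted. We have

$$
w=\Pi_k^qw+U_k^qf\quad\text{in }D_k\tag{2.1}
$$

if $w\in C^2(D)$ and $L_qw=-f$, by Itô's formula. The same holds if $w=U^qf$ with $f\ge0$, by the strong Markov property. For bounded functions, the Feynman–Kac formula says that

$$
w+U_k(qw)=\Pi_k\phi+U_kf\quad\text{implies}\quad w=\Pi_k^q\phi+U_k^qf.\tag{2.2}
$$

Let $0<v<\infty$ be either a potential $U^qf$, or $L_q$-harmonic, in which case put $f=0$. Doob's $v$-transform [8] of the $L_q$-diffusion, with lifetime $\zeta$, satisfies, for $\psi,F\ge0$,

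$$
\begin{aligned}
v(y)E_y^{q,v}\big[e_\psi(\tau_k);\ \tau_k<\zeta\big]&=\Pi_k^{q+\psi}v(y),\\
v(y)E_y^{q,v}\big[e_\psi(\zeta)F(\xi_{\zeta-});\ \zeta\le\tau_k\big]&=U_k^{q+\psi}(fF)(y).
\end{aligned}\tag{2.3}
$$

**2.3. Facts about the Brownian snake.** For (S1) and (S2) see [16, Chapters V and VI]. The polarity of points is due to Dawson, Iscoe and Perkins [7]. For the special Markov property (S3) see [15].

**(S1)** Let $O$ be a bounded domain, and let $\phi\ge0$ be bounded and Borel on $\partial O$. Then $\mathbb N_y\langle X^O,\phi\rangle=E_y\phi(\xi_{\tau_O})$, and $V(y)=\mathbb N_y(1-e^{-\langle X^O,\phi\rangle})$ satisfies

$$
V(y)+2E_y\int_0^{\tau_O}V(\xi_t)^2\,dt=E_y\phi(\xi_{\tau_O}).\tag{2.4}
$$

In particular $\frac12\Delta V=2V^2$ in $O$. A finite pointwise limit of nonnegative solutions of this differential equation is again a solution.

**(S2)** The range $\mathcal R$ of the snake is compact and supports the exit measures. One has $\mathbb N_y(\mathcal R\not\subset B(y,r))\le cr^{-2}$. If $d\ge4$ and $z\ne y$, then $\mathbb N_y(z\in\mathcal R)=0$.

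**(S3)** Let $O\supset\overline D_k$ be a bounded domain. Given $\mathcal F_k$, the measure $X^O$ is distributed as the sum of the points, called clusters, of a Poisson process with intensity $\int X^k(dy')\,\mathbb N_{y'}(X^O\in\cdot\,,X^O\ne0)$. Equivalently, with $V$ as in (S1),

$$
\mathbb N_y\big(e^{-\langle X^O,\phi\rangle}\mid\mathcal F_k\big)=e^{-\langle X^k,V\rangle}.
$$

If $g\ge0$ solves $\frac12\Delta g=2g^2$ in $D$, then

$$
\mathbb N_\cdot\big(1-e^{-\langle X^k,g\rangle}\big)=g\quad\text{in }D_k.\tag{2.5}
$$

Indeed, call the left side $V$. By (2.1) and (2.4), $w=V-g$ satisfies $w+U_k(2(V+g)w)=0$, so $w=0$ by (2.2).

**2.4. Facts from potential theory.** We use Harnack's inequality in the following form [13, Theorem 8.20]. If $h\geq 0$ solves $L_qh=0$ in $B(y,r)$, and $0\le q\le c_0r^{-2}$ there, then $h\le c(d,c_0)h(y)$ on $B(y,r/4)$.

Now let $D$ be a bounded Lipschitz domain, and fix $x\in D$.

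**(L1)** We have $\int_D\rho^{-1/2}<\infty$. Each $y\in D$ is the end of a chain $x=y_0,\dots,y_m=y$ with $|y_{j+1}-y_j|<\rho(y_j)/8$ and $m\le c+c\log^+(1/\rho(y))$. (Near the boundary, follow the axis of an interior cone.)

**(L2)** Every $b\in\partial D$ is regular, so $\omega_{b,s}(y)=P_y(\tau_{B(b,s)}<\tau_D)\to0$ as $y\to b$. Suppose that $h$ is subharmonic in $D$, is at most $c_0$ on $D\cap\overline B(b,s)$, and tends to $0$ on $\partial D\cap\overline B(b,s)$. Then $h\le c_0\,\omega_{b,s}$ on $D\cap B(b,s)$, by the maximum principle.

**(L3)** (Hunt and Wheeden [14].) For $z\in\partial D$, the Martin kernel $K_x(\cdot,z)$ is the only nonnegative harmonic function that equals $1$ at $x$ and tends to $0$ at each point of $\partial D\setminus\{z\}$.

The next inequality goes back to Hardy and Littlewood, and to Fefferman and Stein [12]. We include the standard proof.

**Lemma 2.1.** *Let $0<\theta<1$, and let $h\ge0$ be continuous and subharmonic near $\overline B(y,r)$. Then $h(y)^\theta\le c(d,\theta)\,r^{-d}\int_{B(y,r)}h^\theta$.*

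*Proof.* Call the integral $I$. On $\overline B(y,r)$ put $s(y')=(r-|y'-y|)/2$, and let $m=\max s^{d/\theta}h$. On $B(y',s(y'))$ we have $s\ge s(y')/2$, so $h\le cm\,s(y')^{-d/\theta}$ there. Writing $h=h^{1-\theta}h^\theta$ in the mean value inequality for this ball gives

$$
h(y')\le c\,m^{1-\theta}s(y')^{-d/\theta}I.
$$

Hence $m^\theta\le cI$. Finally, $m\ge(r/2)^{d/\theta}h(y)$. □

## 3. A family of martingales

In this section and the next, $D$ is any domain in $\mathbb R^d$, $d\ge1$, and $g$, $v^A$, $M^A_k$ are as in (1.1) and (1.2). We assume that $v^N<\infty$.

Every $v^A$ is then positive, finite and continuous. This follows by induction from (2.1). The term $U_k^{4g}f^A$ is continuous, while $\Pi_k^{4g}v^A$ is either $L_{4g}$-harmonic or identically infinite, and the latter would make $v^N$ infinite.

**Theorem 3.1.** *Under $\mathbb N_y$, the sequence $M_k^A$ is an $\mathcal F_k$-martingale, and $\mathbb N_y(M_k^A)=v^A(y)$.*

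*Remark* 3.2. Consequently $\mathbb M_y(\Phi)=\mathbb N_y(\Phi M_k^N)/v^N(y)$ defines consistent probability measures on the $\sigma$-fields $\mathcal F_k$.

The proof rests on the following recursion.

**Lemma 3.3.** *Let $\phi\ge0$ be bounded and Borel on $\partial D_k$, and set*

$$
V=\mathbb N_\cdot\big(1-e^{-\langle X^k,\phi+g\rangle}\big),\qquad m^A=\mathbb N_\cdot\big(e^{-\langle X^k,\phi\rangle}M_k^A\big).
$$

*Then, in $D_k$,*

$$
m^A=\Pi_k^{4V}v^A+2\sum_{B\subsetneq A}U_k^{4V}\big(m^Bm^{A\setminus B}\big).\tag{3.1}
$$

*Proof.* Suppose first that $\phi\ge\delta>0$. For $t\in\mathbb R^n$ let

$$
\phi_t=\phi+g-\sum_{C\subseteq N}v^C\prod_{i\in C}t_i .
$$

We take $t$ so close to $0$ that $\phi_t\ge\delta/2$ on $\partial D_k$, and put $V_t=\mathbb N_\cdot(1-e^{-\langle X^k,\phi_t\rangle})$. Write $\partial_A$ for $\prod_{i\in A}\partial/\partial t_i$ evaluated at $t=0$. For smooth $F$, the chain rule reads

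$$
\partial_Ae^{F}=e^{F(0)}\sum_{\sigma\in\mathcal P(A)}\prod_{C\in\sigma}\partial_CF.\tag{3.2}
$$

Thus $\partial_Ae^{-\langle X^k,\phi_t\rangle}=e^{-\langle X^k,\phi\rangle}M_k^A$.

Let $Z=\langle X^k,1\rangle$, so that $\mathbb N_\cdot Z=1$. The $t$-derivatives of $e^{-\langle X^k,\phi_t\rangle}$ of orders $1,\dots,n$ are bounded by

$$
c(Z+Z^n)e^{-\delta Z/2}\le c\min(1,Z).\tag{3.3}
$$

We may therefore differentiate under the integral. The derivatives of $V_t$ are bounded uniformly on $D_k$, and $\partial_AV_t=-m^A$. Applying $\partial_A$ to the equation $V_t+2U_k(V_t^2)=\Pi_k\phi_t$ from (2.4), we get

$$
m^A+U_k(4Vm^A)=\Pi_kv^A+2\sum_{B\subsetneq A}U_k\big(m^Bm^{A\setminus B}\big).
$$

By (2.2), this gives (3.1).

For general $\phi$, apply this to $\phi+\delta$ and let $\delta\downarrow0$. Then $V$ decreases and each $m^A$ increases, so (3.1) passes to the limit by monotone convergence. □

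*Proof of Theorem 3.1.* Given $V$, the recursion (3.1) determines the $m^A$ by induction on $|A|$. Take $\phi=0$. Then $V=g$ by (2.5), and the $v^A$ satisfy the recursion by (2.1). Hence $\mathbb N_\cdot(M_k^A)=v^A$.

Next, form $\phi_t$, $V_t$, $V$ and $m^C$ for the domain $D_{k+1}$ and the constant function $\phi=\delta$. By (S3),

$$
\mathbb N_y\big(e^{-\langle X^{k+1},\phi_t\rangle}\mid\mathcal F_k\big)=e^{-\langle X^k,V_t\rangle}.
$$

By (3.3) we may apply $\partial_A$ under the conditional law. Using (3.2) on both sides gives

$$
\mathbb N_y\big(e^{-\langle X^{k+1},\delta\rangle}M_{k+1}^A\mid\mathcal F_k\big)=e^{-\langle X^k,V\rangle}\sum_{\sigma\in\mathcal P(A)}\prod_{C\in\sigma}\langle X^k,m^C\rangle .
$$

As $\delta\downarrow0$ we have $V\downarrow g$ and $m^C\uparrow v^C$. Therefore $\mathbb N_y(M_{k+1}^A\mid\mathcal F_k)=M_k^A$. □

## 4. A branching particle representation

The backbone of [18] is built from labelled particles. A particle with label $A$ moves as the $v^A$-transform of the $L_{4g}$-diffusion. If $|A|=1$, it has no offspring. If $|A|\ge2$, it dies inside $D$ and is replaced there by two particles, which then evolve independently. Their ordered pair of labels is $(B,A\setminus B)$ with probability $2v^Bv^{A\setminus B}/f^A$, evaluated at the place of death.

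Let $Q_y^A$ be the law of the tree grown from one particle at $y$ with label $A$. Let $\Upsilon_t^k$ put a unit mass at each particle alive at time $t$ whose ancestral path has not yet left $D_k$. Put $\tilde{\mathbb N}_y=e^{-\langle X^k,g\rangle}\mathbb N_y$ on $\mathcal F_k$. Given a tree with law $Q^N_y$, let $Y^k$ be the sum of the points of a Poisson process of measures with intensity

$$
4\int_0^\infty dt\int\Upsilon_t^k(dy')\,\tilde{\mathbb N}_{y'}(X^k\in\cdot\,,X^k\neq0).
$$

**Theorem 4.1.** *The law of $Y^k$ is the law of $X^k$ under $\mathbb M_y$.*

*Proof.* Take $\phi$, $V$ and $m^A$ as in Lemma 3.3. By (2.5),

$$
\psi:=\tilde{\mathbb N}_\cdot\big(1-e^{-\langle X^k,\phi\rangle}\big)=V-g.
$$

Define

$$
\ell^A(y)=v^A(y)\,Q_y^A\exp\Big(-4\int_0^\infty\langle\Upsilon_t^k,\psi\rangle\,dt\Big).
$$

By the exponential formula for Poisson processes, $e^{-\langle Y^k,\phi\rangle}$ has mean $\ell^N(y)/v^N(y)$.

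The first particle either leaves $D_k$ or branches inside it. Apply the two formulas (2.3) to these two cases, with $F=2\sum_{B\subsetneq A}\ell^B\ell^{A\setminus B}/f^A$ in the second. Since $4g+4\psi=4V$, we obtain

$$
\ell^A=\Pi_k^{4V}v^A+2\sum_{B\subsetneq A}U_k^{4V}\big(\ell^B\ell^{A\setminus B}\big).
$$

This is the recursion (3.1). So $\ell^N=m^N$, and the two Laplace functionals agree. □

*Remark* 4.2. Section 7 of [18] sketches a historical version of this theorem. We do not use it, and only indicate how it fits here. One takes the stopped path as the state, and adds a functional of the historical process to the exponent. This adds a source term to (2.4); see [9]. That term does not involve $t_1,\dots,t_n$, so it disappears under $\partial_A$ and (3.1) keeps its form.

## 5. Conditioning the exit measure to hit $n$ boundary points

From now on $D\subset\mathbb R^d$ is a bounded Lipschitz domain, $d\ge4$, $x\in D$, and $z_1,\dots,z_n\in\partial D$ are distinct. Define $v^A$ and $f^A$ by (1.1), with $g=0$ and $v^i=K_x(\cdot,z_i)$. We do not assume that these functions are finite.

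Let $\Delta_\epsilon^i$ be any Borel subset of $\partial D\cap B(z_i,\epsilon)$ of positive harmonic measure, for instance the whole of that set. We take $\epsilon$ so small that $|z_i-z_j|>4\epsilon$ for $i\ne j$. Let $S=\{i:X^D(\Delta_\epsilon^i)>0\}$ be the set of targets charged, and put

$$
u_\epsilon^A(y)=\mathbb N_y(S\cap A\ne\emptyset),\qquad v_\epsilon^A(y)=\mathbb N_y(S\supseteq A),\qquad w_\epsilon^A(y)=\mathbb N_y(S=A).
$$

By (S2), $u_\epsilon^A\le c\rho^{-2}$. Moreover, $u^A_\epsilon$ is the increasing limit, as $\lambda\to\infty$, of

$$
V_\lambda=\mathbb N_\cdot\Big(1-\exp\big(-\lambda X^D(\textstyle\bigcup_{i\in A}\Delta_\epsilon^i)\big)\Big).\tag{5.1}
$$

So by (S1) it is positive and solves $\frac12\Delta u=2u^2$. Writing $u^i_\epsilon$ for $u_\epsilon^{\{i\}}$, set

$$
h_\epsilon^i=\frac{u_\epsilon^i}{u_\epsilon^i(x)},\qquad a_\epsilon^A=\prod_{i\in A}u_\epsilon^i(x).
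$$

**Theorem 5.1.** *Each $v^A$ is finite. As $\epsilon\to0$, both $v_\epsilon^A/a_\epsilon^A$ and $w_\epsilon^A/a_\epsilon^A$ converge to $v^A$ pointwise in $D$.*

We need three lemmas. The first treats a single target, and we drop the index $i$ in it.

**Lemma 5.2.** *There is a $\theta\in(0,1)$, independent of $\epsilon$, for which the following hold.*

*(a) The $h_\epsilon$ are locally bounded uniformly in $\epsilon$, and $\int_Dh_\epsilon^\theta\le c$.*

*(b) The function $h_\epsilon$ tends to $0$ at each point of $\partial D\setminus\overline B(z,\epsilon)$, and $h_\epsilon(y)\le c|y-z|^{-d/\theta}$ when $|y-z|>2\epsilon$.*

*(c) As $\epsilon\to0$, we have $u_\epsilon\to0$ and $h_\epsilon\to K_x(\cdot,z)$ locally uniformly.*

*Proof.* (a) We have $L_qh_\epsilon=0$ with $q=2u_\epsilon\le c\rho^{-2}$. Apply Harnack's inequality in the balls $B(y_j,\rho(y_j)/2)$ along the chain in (L1). This gives $h_\epsilon\le c\rho^{-p}$ for some $p\ge1$ independent of $\epsilon$. Take $\theta=1/(2p)$.

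(b) Let $b\in\partial D\setminus\overline B(z,\epsilon)$, and choose $s$ so that $B(b,2s)$ misses $B(z,\epsilon)$. The function $V_\lambda$ of (5.1) is subharmonic, and by (S2) it is at most $cs^{-2}$ on $D\cap\overline B(b,s)$. It tends to $0$ on $\partial D\cap\overline B(b,s)$, because $V_\lambda\le\lambda P_\cdot(\xi_{\tau_D}\in\Delta_\epsilon)$ by (2.4). So $V_\lambda\le cs^{-2}\omega_{b,s}$ near $b$, by (L2). Letting $\lambda\to\infty$ proves the first claim.

It follows that $h_\epsilon$, extended by $0$ outside $D$, is continuous and subharmonic on $\mathbb R^d\setminus\overline B(z,\epsilon)$. The second claim now follows from (a) and Lemma 2.1, with $r=|y-z|/2$.

(c) By (S2),

$$
u_\epsilon(x)\le\mathbb N_x\big(\mathcal R\cap\overline B(z,\epsilon)\ne\emptyset\big)\downarrow\mathbb N_x(z\in\mathcal R)=0.
$$

With (a), this shows that $u_\epsilon$ and $\Delta h_\epsilon=4u_\epsilon h_\epsilon$ tend to $0$ locally uniformly. By the interior gradient estimate for Poisson's equation, every sequence $\epsilon\to0$ has a subsequence along which $h_\epsilon$ converges locally uniformly. The limit $h$ is harmonic and nonnegative, and $h(x)=1$.

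Let $b\in\partial D\setminus\{z\}$ and $s=|b-z|/2$. For $\epsilon<s/2$, part (b) and (L2) give $h_\epsilon\le cs^{-d/\theta}\omega_{b,s}$ on $D\cap B(b,s)$. So $h$ tends to $0$ at $b$. By (L3), $h=K_x(\cdot,z)$. □

The second lemma controls the boundary layer. Its constant does not depend on the killing rate.

**Lemma 5.3.** *Let $q\geq0$ be locally bounded. Let $H\in C^2(D)$ satisfy $H\ge1$, $L_qH\le0$ and $\int_DH^\theta\le c_0$. Then for every Borel set $G\subseteq D$,*

$$
U^q(H\mathbf 1_G)\le c(d,\theta,c_0)\,|G|^{1/d}\,H.
$$

*Proof.* For $j\ge0$, let $G_j=G\cap\{2^j\le H<2^{j+1}\}$. The Green function is at most $c|y-y'|^{2-d}$, and among sets of given volume the integral of this kernel is largest for a ball centred at $y$. Hence

$$
\sup_DU^q(H\mathbf 1_{G_j})\le c\,2^{j+1}|G_j|^{2/d}.
$$

Let $T_j=\inf\{t<\tau_D:H(\xi_t)\ge2^j\}$. Since $e_q(t)H(\xi_t)\mathbf 1_{\{t<\tau_D\}}$ is a nonnegative supermartingale,

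$$
E_y\big[e_q(T_j);\ T_j<\tau_D\big]\le2^{-j}H(y).
$$

The path does not visit $G_j$ before $T_j\wedge\tau_D$. So the strong Markov property gives

$$
U^q(H\mathbf 1_{G_j})(y)\le c\,|G_j|^{2/d}H(y).
$$

By Chebyshev's inequality, $|G_j|^2\le|G|\cdot c_02^{-j\theta}$. Now sum over $j$. □

**Lemma 5.4.** *For $|A|\ge2$ we have $v_\epsilon^A=U^{4u_\epsilon^A}f_\epsilon^A$, for a function $f^A_\epsilon$ satisfying*

$$
2\sum_{B\subsetneq A}w_\epsilon^Bw_\epsilon^{A\setminus B}\ \le\ f_\epsilon^A\ \le\ 2\sum_{B\subsetneq A}v_\epsilon^Bv_\epsilon^{A\setminus B}.\tag{5.2}
$$

*Proof.* Let $\nu_y$ be the restriction of $\mathbb N_y$ to $\{S\cap A\ne\emptyset\}$. Its total mass is $u_\epsilon^A(y)$. Let $S,S'$ be the two copies of $S$ under $\nu_y\otimes\nu_y$. Writing $\chi_B(S)=\mathbf 1\{S\cap B\ne\emptyset\}$, we have

$$
\chi_B(S)\chi_B(S')=\chi_B(S)+\chi_B(S')-\chi_B(S\cup S').
$$

For $B\subseteq A$, integrating this identity gives

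$$
\tfrac12\Delta u_\epsilon^B=2(u_\epsilon^B)^2=4u_\epsilon^Au_\epsilon^B-2(\nu_\cdot\otimes\nu_\cdot)\big(\chi_B(S\cup S')\big).
$$

Multiply by $(-1)^{|B|+1}$ and sum over $B\subseteq A$. Since $\sum_{B\subseteq A}(-1)^{|B|+1}\chi_B(S)=\mathbf 1\{S\supseteq A\}$, the result is

$$
\tfrac12\Delta v_\epsilon^A=4u_\epsilon^Av_\epsilon^A-f_\epsilon^A,\qquad\text{where } f_\epsilon^A=2(\nu_\cdot\otimes\nu_\cdot)(S\cup S'\supseteq A).
$$

For distinct $i,j\in A$ we have $v_\epsilon^A\le\min(u_\epsilon^i,u_\epsilon^j)$. By Lemma 5.2(b), $v_\epsilon^A$ therefore tends to $0$ at every point of $\partial D$. Letting $k\to\infty$ in (2.1) yields $v_\epsilon^A=U^{4u_\epsilon^A}f_\epsilon^A$.

The event $\{S\cup S'\supseteq A\}$ contains the disjoint events $\{S=B,\,S'=A\setminus B\}$ for $B\subsetneq A$. This gives the lower bound in (5.2).

Conversely, suppose that $S$ and $S'$ both meet $A$ and together cover it. Then $S\supseteq B$ and $S'\supseteq A\setminus B$ for some nonempty $B\subsetneq A$. Indeed, take $B=S\cap A$ if this is not all of $A$, and otherwise take $B=A\setminus\{j\}$ with $j\in S'\cap A$. This gives the upper bound. □

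*Proof of Theorem 5.1.* Put $H_\epsilon^A=1+\sum_{i\in A}h_\epsilon^i$. For $i\in A$ we have $\frac12\Delta h_\epsilon^i=2u_\epsilon^ih_\epsilon^i\le4u_\epsilon^Ah_\epsilon^i$. Thus, by Lemma 5.2(a), Lemma 5.3 applies to $H^A_\epsilon$ with $q=4u^A_\epsilon$, and

$$
U^{4u_\epsilon^A}(H_\epsilon^A\mathbf 1_G)\le c\,|G|^{1/d}H_\epsilon^A.\tag{5.3}
$$

The $z_i$ are distinct, so by Lemma 5.2(b), at any given point at most one of the $h_\epsilon^i$ exceeds a fixed constant. Hence $H_\epsilon^BH_\epsilon^{A\setminus B}\le cH_\epsilon^A$.

We claim that

$$
v_\epsilon^A\le c\,a_\epsilon^AH_\epsilon^A,\qquad\text{and}\qquad f_\epsilon^A\le c\,a_\epsilon^AH_\epsilon^A\quad\text{if }|A|\ge2.\tag{5.4}
$$

The first bound is trivial for singletons. If it holds for the proper subsets of $A$, then (5.2) gives the second bound for $A$. Lemma 5.4 and (5.3), with $G=D$, then give the first bound for $A$. This proves the claim.

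By (5.4) and Lemma 5.2(a) and (c), at each point of $D$,

$$
0\le v_\epsilon^A-w_\epsilon^A\le\sum_{j\notin A}v_\epsilon^{A\cup\{j\}}=o(a_\epsilon^A).
$$

So it suffices to prove that $v_\epsilon^A/a_\epsilon^A\to v^A$. The limit is then finite by (5.4).

For singletons this is Lemma 5.2(c). Let $|A|\geq 2$, and assume the result for the proper subsets of $A$. Then (5.2) shows that $f_\epsilon^A/a_\epsilon^A\to f^A$ pointwise. For any $l$,

$$
\frac{v_\epsilon^A(y)}{a_\epsilon^A}=U^{4u_\epsilon^A}\Big(\frac{f_\epsilon^A}{a_\epsilon^A}\mathbf 1_{D_l}\Big)(y)+U^{4u_\epsilon^A}\Big(\frac{f_\epsilon^A}{a_\epsilon^A}\mathbf 1_{D\setminus D_l}\Big)(y).
$$

In the first term the integrand is uniformly bounded, by (5.4). Also $E_y\tau_D<\infty$, and $u_\epsilon^A\le\sum_iu^i_\epsilon\to0$ locally uniformly. So this term tends to $U(f^A\mathbf 1_{D_l})(y)$ by dominated convergence.

By (5.3) and (5.4), the second term is at most $c\,|D\setminus D_l|^{1/d}\sup_\epsilon H_\epsilon^A(y)$. Let $\epsilon\to0$ and then $l\to\infty$. We obtain $v_\epsilon^A(y)/a_\epsilon^A\to Uf^A(y)=v^A(y)$. □

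**Theorem 5.5.** *Let $y\in D_k$. As $\epsilon\to0$, the measures $\mathbb N_y(\,\cdot\mid S=N)$ converge to $\mathbb M_y$ in total variation on $\mathcal F_k$. In particular, for bounded $\mathcal F_k$-measurable $\Phi$,*

$$
\lim_{\epsilon\to0}\mathbb N_y\Big(\Phi\ \Big|\ \prod_{i=1}^nX^D(\Delta_\epsilon^i)>0\Big)=\frac1{v^N(y)}\,\mathbb N_y\Big(\Phi\sum_{\sigma\in\mathcal P(N)}\prod_{C\in\sigma}\langle X^k,v^C\rangle\Big).
$$

*Remark* 5.6. Since $v^N<\infty$, Theorem 4.1 describes the limiting exit measures. The leaves of the backbone are Brownian motions conditioned to exit at $z_1,\dots,z_n$. As $g=0$, the immigrating mass is unconditioned.

*Proof.* On $\mathcal F_k$, the two measures have the following densities with respect to $\mathbb N_y$:

$$
R_\epsilon=\frac{\mathbb N_y(S=N\mid\mathcal F_k)}{v_\epsilon^N(y)},\qquad R=\frac{M_k^N}{v^N(y)}.
$$

Both have integral $1$, the second by Theorems 3.1 and 5.1.

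Apply (S3) with $O=D$, and say that a cluster has type $C$ if the set of targets it charges is exactly $C$. Given $\mathcal F_k$, the numbers of clusters of the various nonempty types are independent Poisson variables. Their means are $\langle X^k,w_\epsilon^C\rangle$, which add up to $\langle X^k,u_\epsilon^N\rangle$.

For $\sigma\in\mathcal P(N)$, consider the event that there is exactly one cluster of each type $C\in\sigma$, and none of any other nonempty type. These events are disjoint, and each implies $S=N$. Therefore

$$
R_\epsilon\ge\frac{a_\epsilon^N}{v_\epsilon^N(y)}\,e^{-\langle X^k,u_\epsilon^N\rangle}\sum_{\sigma\in\mathcal P(N)}\prod_{C\in\sigma}\Big\langle X^k,\frac{w_\epsilon^C}{a_\epsilon^C}\Big\rangle .
$$

Let $\epsilon\to0$ along any sequence. By Lemma 5.2(c), Theorem 5.1 and Fatou's lemma, $\liminf R_\epsilon\ge R$ almost everywhere. Since the two densities have the same integral, Scheffé's argument applies:

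$$
\mathbb N_y|R-R_\epsilon|=2\,\mathbb N_y\big((R-R_\epsilon)^+\big)\longrightarrow0,
$$

by dominated convergence with dominating function $R$. □

*Remark* 5.7. The hypothesis $d\ge4$ was used only to show that $u_\epsilon^i(x)\to0$. The rest of the proof needs just $d\ge3$. So Theorem 5.5 also holds in dimension three whenever the one-target hitting probabilities tend to zero.
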